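\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\A{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\PP{\mathcal{P}}
\newcommand\UU{\mathcal{U}}
\newcommand\WW{\mathcal{W}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A Khintchine--Jarn\'ik theorem for numbers that are univoque but not strongly univoque}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\DD_\beta$ be the set of numbers that are univoque but not strongly univoque in base $\beta$. Allaart determined when $\DD_\beta$ is nonempty and showed that it is then uncountable, and Allaart and Kong computed its Hausdorff dimension $s$. We prove a zero-full law for the Hausdorff measure of the set of points of $\DD_\beta$ whose orbit approaches $1$ at a prescribed rate. It holds for every base, every gauge function and every monotone rate. A series decides between the two cases, except at the countably many de Vries-Komornik numbers, where we show that the series test fails. When $s>0$, the points with approximation exponent $\tau$ form a set of dimension $s/(1+\kappa\tau)$. The constant $\kappa$ equals $1$ outside a set of bases of dimension zero, and its largest possible value is the golden ratio.

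\bigskip
{\it AMS 2020 subject classification}: 11A63 (primary), 28A78, 11J83, 37B10 (secondary)

\bigskip
{\it Key words and phrases}: Beta-expansion, strongly univoque set, shrinking target, Hausdorff measure, cutting times.
\end{abstract}

\section{Introduction and main results}

Numbers with only one expansion in a noninteger base have been studied intensively since the papers \cite{EJK,GS}. We are concerned here with those that come arbitrarily close to having a second expansion. Our notation is that of \cite{Allaart}. Fix $\alpha\in\NN$ and $1<\beta<\alpha+1$, let $\Omega:=\{0,1,\dots,\alpha\}^\NN$, and put $\Pi_\beta(\omega):=\sum_{j\geq1}\omega_j\beta^{-j}$. We give $\Omega$ the lexicographic order, the shift $\sigma$, the reflection $\bar\omega:=(\alpha-\omega_j)_j$, and the metric $\rho_\beta(\omega,\omega'):=\beta^{1-\inf\{n:\,\omega_n\neq\omega'_n\}}$. Let $d=d(\beta)$ be the quasi-greedy expansion of $1$, that is, its largest expansion not ending in $0^\infty$, and let
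\[
\UU_\beta:=\{\omega\in\Omega:\ \bar d<\sigma^n(\omega)<d\ \text{ for all } n\geq0\}.
\]
The {\em univoque set} $\A_\beta:=\Pi_\beta(\UU_\beta)$ consists of the points of $(\frac{\alpha}{\beta-1}-1,1)$ with exactly one expansion. A sequence $\omega\in\UU_\beta$ is {\em strongly univoque} if neither $\Pi_\beta(\sigma^n(\omega))$ nor $\Pi_\beta(\sigma^n(\bar\omega))$ accumulates at $1$. This condition first arose in work on Bernoulli convolutions \cite{JSS}. Let $\WW_\beta$ be the set of sequences in $\UU_\beta$ that are not strongly univoque, and let $\DD_\beta:=\Pi_\beta(\WW_\beta)$.

The main theorem of Allaart \cite[Theorem 1.2]{Allaart} states that $\WW_\beta$ is uncountable if
\begin{equation}\label{eq:standing}
\bar d<\sigma^n(d)\leq d\qquad\text{for all } n\geq0,
\end{equation}
and is empty otherwise. Condition \eqref{eq:standing} describes the closure of the set of bases in which $1$ has a unique expansion \cite{KL}. {\em We assume it throughout.} Allaart also showed that orbits in $\WW_\beta$ can approach $1$ arbitrarily fast \cite[Theorem 1.4]{Allaart}. Later, Allaart and Kong \cite{AK} computed
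\[
s:=\dim_H\WW_\beta
\]
for every $\beta$. It is the left local dimension at $\beta$ of the set of bases just mentioned, and it vanishes for uncountably many $\beta$ satisfying \eqref{eq:standing}. These include the countably many {\em de Vries-Komornik numbers}: the bases for which there is $p\in\NN$ with
\begin{equation}\label{eq:mirror}
D_{2n}=D_n\overline{D_n}^{\,+}\qquad\text{for } n=p,2p,4p,\dots.
\end{equation}
Here $D_n:=d_1\cdots d_n$, and a superscript $+$ raises the last digit by one. (The admissibility required in \cite[Definition 2.6]{Allaart} follows from \eqref{eq:standing} and \eqref{eq:mirror}, since the words it compares with $D_p$ occur in $d$.)

These results do not say how many points approach $1$ at a given speed, and when $s=0$ the only lower bound they give for $\WW_\beta$ is uncountability. We address both matters. A {\em rate} is a nonincreasing function $\psi:\NN\to(0,\infty)$ tending to $0$, and we put
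\[
\WW_\beta(\psi):=\{\omega\in\UU_\beta:\ 1-\Pi_\beta(\sigma^n(\omega))<\psi(n)\ \text{for infinitely many } n\}\subset\WW_\beta.
\]
A {\em gauge} is a continuous nondecreasing function $f:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$; no doubling or other regularity is assumed. Write $\HH^f$ for the corresponding Hausdorff measure and $\HH^f_\infty$ for the Hausdorff content. Let $N_k(n)$ be the number of words $u$ of length $n$ such that $D_ku$ begins a sequence in $\UU_\beta$. The relevant series is
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty N_k(n)\,a_n,\qquad\text{where}\quad a_n:=\HH^f_\infty\Big(\beta^{-n}\big(\A_\beta\cap(1-\psi(n),1)\big)\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be a gauge and $\psi$ a rate.
\begin{enumerate}[(i)]
\item If \eqref{eq:series} converges for some $k$, then $\HH^f(\WW_\beta(\psi))=0$.
\item If \eqref{eq:series} diverges for every $k$ and $\beta$ is not a de Vries-Komornik number, then $\HH^f(\WW_\beta(\psi)\cap O)=\HH^f(\WW_\beta\cap O)$ for every open set $O\subset\Omega$.
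\item If $\beta$ is a de Vries-Komornik number, then $\HH^f(\WW_\beta(\psi))$ is still either $0$ or $\HH^f(\WW_\beta)$.
\end{enumerate}
\end{theorem}

The next theorem evaluates the weights $N_k(n)$ and the measure of $\WW_\beta$. We write $x\asymp y$ when $x/y$ is bounded away from $0$ and $\infty$.

\begin{theorem}\label{thm:size}
Suppose $\beta$ is not a de Vries-Komornik number.
\begin{enumerate}[(i)]
\item If $s>0$, then \eqref{eq:series} diverges for every $k$ if and only if $\sum_n\beta^{sn}a_n=\infty$. The measure $\HH^f$ on $\WW_\beta$ is zero, positive and $\sigma$-finite, or not $\sigma$-finite, according as $\liminf_{r\to0}f(r)/r^s$ is zero, positive and finite, or infinite.
\item If $s=0$, then \eqref{eq:series} diverges for every $k$ if and only if $\limsup_n a_n^{1/n}=1$. We have $\HH^f(\WW_\beta)=\infty$ if $\log f(r)/\log r\to0$ as $r\to0$, and $\HH^f(\WW_\beta)=0$ otherwise.
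\end{enumerate}
\end{theorem}

In the classical theorems of Khintchine and Jarn\'ik, only the lengths of the targets enter the series. Whether this is so here depends on the condition that was used in \cite[Theorem 1.5]{Allaart} to ensure $s>0$.

\begin{corollary}\label{cor:classical}
Let $s>0$. If $\limsup_n\sigma^n(\bar d)<d$ and $f(r)/r^s$ is nonincreasing, then $\HH^f(\WW_\beta(\psi))$ equals $0$ or $\HH^f(\WW_\beta)$ according as $\sum_n\beta^{sn}f(\beta^{-n}\psi(n))$ converges or diverges. If $\limsup_n\sigma^n(\bar d)=d$, there is a rate $\psi$ with $\sum_n\psi(n)^s=\infty$ and $\HH^s(\WW_\beta(\psi))=0$.
\end{corollary}

The difference is visible even at the level of dimension. Put $\Lambda(r):=\HH^s(\A_\beta\cap(1-r,1))$ and $\varphi:=(1+\sqrt5)/2$, and define the {\em exponent} of $\omega\in\WW_\beta$ by
\[
\tau(\omega):=\limsup_{n\to\infty}-\frac1n\log_\beta\big(1-\Pi_\beta(\sigma^n(\omega))\big).
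\]

\begin{theorem}\label{thm:dimension}
Let $s>0$.
\begin{enumerate}[(i)]
\item For every rate $\psi$,
\[
\dim_H\WW_\beta(\psi)=\frac{s}{1+\tau_\psi},\qquad\text{where}\quad\tau_\psi:=\liminf_{n\to\infty}\frac{-\log_\beta\Lambda(\psi(n))}{sn}.
\]
\item There is a number $\kappa=\kappa(\beta)\in[1,\varphi]$ such that
\[
\dim_H\{\omega\in\WW_\beta:\tau(\omega)=\tau\}=\frac{s}{1+\kappa\tau}\qquad\text{for all } \tau\geq0.
\]
\item The bases with $\kappa(\beta)>1$ form a set of Hausdorff dimension zero. For each $\alpha$ there is a base with $\kappa(\beta)=\varphi$.
\end{enumerate}
\end{theorem}

Our last result shows that Theorem \ref{thm:main}(ii) fails for every one of the excluded bases. Note that $\gamma_0:=(\sqrt5-2)/2=0.118\ldots$ is less than $1/8$.

\begin{theorem}\label{thm:dVK}
Let $\beta$ be a de Vries-Komornik number, let $\psi(n)=\beta^{-\tau n}$ with $\tau>0$, and let $f$ be a gauge with $f(\beta^{-n})=2^{-\gamma(\log_2n)^2}$ for $n\in\NN$, where $\gamma>0$.
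\begin{enumerate}[(i)]
\item $\HH^f(\WW_\beta(\psi))$ is infinite if $\gamma<\gamma_0$, and zero if $\gamma>\gamma_0$.
\item If $\gamma<1/8$, then $\HH^f(\WW_\beta)>0$ and \eqref{eq:series} diverges for every $k$.
\end{enumerate}
\end{theorem}

Since $\Pi_\beta$ is bi-Lipschitz on $\UU_\beta$, all of these results pass to $\DD_\beta$ and its subsets. They also bear on the application that motivated \cite{Allaart}. As explained there, for $\alpha=1$ the infinite derivatives of Okamoto's function are governed by the condition that $(3/\beta)^n(1-\Pi_\beta(\sigma^n(\omega)))\to\infty$, and likewise for $\bar\omega$. By Theorem \ref{thm:dimension}, if $s>0$ the sequences in $\UU_\beta$ that violate this condition form a set of dimension $s/(1+\kappa(\log_\beta3-1))$.

We have not settled the following.

\begin{question}
For a de Vries-Komornik number, is there an explicit test, valid for all $f$ and $\psi$, that decides between the two cases of Theorem \ref{thm:main}(iii)?
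\end{question}

\begin{question}
Which numbers in $[1,\varphi]$ are values of $\kappa$?
\end{question}

Shrinking target problems were introduced by Hill and Velani \cite{HV}. Zero-full laws for Hausdorff measure are known for the $\beta$-transformation on the whole interval \cite{CHW,He} and for self-conformal sets \cite{AB}. The usual tool, the mass transference principle \cite{BV}, needs a regular reference measure, which $\WW_\beta$ generally lacks. We show instead that $\WW_\beta(\psi)$ has full Hausdorff content in small cylinders. This strategy comes from Falconer's sets with large intersection \cite{Falconer}, and content estimates were used to obtain zero-full laws by He \cite{He}.

Section \ref{sec:prelim} describes $\UU_\beta$ by a countable graph and estimates the number of paths in it. Theorem \ref{thm:main}(i),(ii) and Theorem \ref{thm:size} are proved in Section \ref{sec:main}, and Corollary \ref{cor:classical} and Theorem \ref{thm:dimension} in Section \ref{sec:dimension}. Section \ref{sec:dVK} treats the de Vries-Komornik numbers.

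\section{Preliminaries}\label{sec:prelim}

We work in the compact set
\[
V:=\{\omega\in\Omega:\ \bar d\leq\sigma^n(\omega)\leq d\ \text{ for all } n\geq0\},
\]
which differs from $\UU_\beta$ by a countable set. For a word $w$, of length $|w|$, let $[w]$ be the set of sequences in $V$ that begin with $w$.

\subsection{Cutting times}

The graph below is a form of Hofbauer's Markov diagram \cite{Hofbauer}, and Lemma \ref{lem:escape} is a form of his bound on its entropy at infinity. Cutting times are borrowed from kneading theory \cite{HK}; see \cite{AC} for its connection with unique expansions. We give proofs because we need a general alphabet and uniform constants.

Put $S_0:=0$. For $k\geq1$, let $R_k$ be the first position at which $\sigma^{S_{k-1}}(d)$ and $\bar d$ differ, and put
\[
S_k:=S_{k-1}+R_k,\qquad e_k:=d_{S_k}-\bar d_{R_k}-1.
\]
By \eqref{eq:standing}, $R_k$ is finite, $e_k\geq0$ and $S_1=1$. The numbers $S_k$, $k\geq 0$, are the {\em cutting times}. Define a labelled graph with set of states $\ZZ$ as follows. From $n\geq0$ there is an edge to $n+1$, labelled $d_{n+1}$. If $n+1=S_k$, there is also an edge from $n$ to $-R_k$, labelled $\bar d_{R_k}$, and there are $e_k$ edges from $n$ to $0$, labelled by the digits strictly between $\bar d_{R_k}$ and $d_{S_k}$. The edges from $-n$ are obtained by changing signs and reflecting labels. Let $F(v)$ be the set of labels of infinite paths from $v$.

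\begin{lemma}\label{lem:graph}
We have $V=F(0)$. If the path from $0$ labelled $w$ ends at $v(w)$, then $|v(w)|$ is the length of the longest suffix of $w$ that is a prefix of $d$ or $\bar d$. Each $R_k$ is a cutting time, so $R_k\leq S_{k-1}$ for $k\geq2$. Moreover,
\begin{equation}\label{eq:follower}
F(S_k)=\{\omega\in V:\omega\leq\sigma^{S_k}(d)\}.
\end{equation}
\end{lemma}

\begin{proof}
Call $w$ allowed if each of its subwords $z$ satisfies $\overline{D_{|z|}}\leq z\leq D_{|z|}$. Let $i(w)$ and $j(w)$ be the lengths of the longest suffixes of $w$ that are prefixes of $d$ and of $\bar d$, respectively. If $D_l$ is a suffix of $D_i$, then $d_{i+1}\leq d_{l+1}$ by \eqref{eq:standing}. So for an allowed word $w$ with pair $(i,j)$, the word $wa$ is allowed exactly when $\bar d_{j+1}\leq a\leq d_{i+1}$. In that case $i(wa)=i+1$ if $a=d_{i+1}$ and $i(wa)=0$ otherwise, and symmetrically for $j(wa)$.

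By induction, $j(D_n)=n-S_{k-1}$ for $S_{k-1}\leq n<S_k$. If $i(w)\geq j(w)$, then $w$ has the same pair as $D_{i(w)}$, and we give it the state $i(w)$. Otherwise it has the same pair as $\overline{D_{j(w)}}$, and we give it the state $-j(w)$. The transitions just found are then the edges of the graph. The word $D_{S_k-1}\bar d_{R_k}$ has pair $(0,R_k)$, so $j(D_{R_k})=0$ and $R_k$ is a cutting time.

Finally, let $S=S_k$ and $\omega\in V$. Since $j(D_S)=0$, the first $S$ shifts of $D_S\omega$ exceed $\bar d$. If $\omega\leq\sigma^S(d)$, they are bounded above by shifts of $d$, and hence by $d$. If $\omega>\sigma^S(d)$, then $D_S\omega>d$. This proves \eqref{eq:follower}.
\end{proof}

Every infinite path branches infinitely often, so every nonempty $[w]$ is uncountable and $\UU_\beta$ is dense in $V$. The map $\Pi_\beta$ is increasing and bi-Lipschitz on $\UU_\beta$ \cite[Lemmas 2.2 and 2.3]{Allaart}, and therefore on $V$. Writing $v_n(\omega):=v(\omega_1\cdots\omega_n)$, we obtain
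\[
\WW_\beta=\{\omega\in\UU_\beta:\ \sup\nolimits_n|v_n(\omega)|=\infty\}.
\]
As $|v_n|$ grows by at most one in each step, for every $k$ the cylinders $[w]$ with $|v(w)|=k$ cover $\WW_\beta$. Let $N_v(n)$ be the number of paths of length $n$ from $v$. For $v=k\geq0$ this agrees with the notation in \eqref{eq:series}.

\begin{lemma}\label{lem:escape}
Let $M\in\NN$. From any state there are at most $2^{1+n/M}$ paths of length $n$ that avoid, at all positive times, the states $\pm S_k$ with $S_k<M$.
\end{lemma}

\begin{proof}
Such a path has a choice only at a state $\pm(S_k-1)$ with $R_k\geq M$, and then between at most two edges. The only way into this state is through $\pm S_{k-1},\dots,\pm(S_k-2)$, where there is no branching. So successive choices are at least $M$ steps apart.
\end{proof}

\subsection{Barriers}

\begin{definition}
An integer $p\geq0$ is a {\em barrier} if no edge leaves $\Gamma_p:=\{v:|v|\geq p\}$. We then put $\Gamma_p^\circ:=\Gamma_p\setminus\Gamma_{p'}$ if there is a next barrier $p'$, and $\Gamma_p^\circ:=\Gamma_p$ if not.
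\end{definition}

Barriers play a role similar to that of the relative plateaus of \cite{AK}. Clearly $0$ is a barrier. Each barrier is a cutting time, because $R_k\leq S_{k-1}$ for $k\geq2$. A cutting time $p=S_k\geq1$ is a barrier if and only if $R_l\geq p$ and $e_l=0$ for all $l>k$. In that case $S_{k+1}=2p$, and by induction all later cutting times are multiples of $p$. There are then two paths of length $p$ from $p$: one to $2p$, labelled $\overline{D_p}^{\,+}$, and one to $-p$, labelled $\overline{D_p}$. Thus for every barrier $p$, with $q:=\max\{p,1\}$,
\begin{equation}\label{eq:phase}
[D_p]\subset F(-p),\qquad |v'|\equiv|v|+1\pmod q\quad\text{for each edge } v\to v' \text{ in } \Gamma_p.
\end{equation}
The least absolute value of a state reachable from a given state is a barrier. Hence $\Gamma_p^\circ$ is strongly connected. If $p\geq1$, Lemma \ref{lem:escape} gives
\begin{equation}\label{eq:crude}
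N_v(n)\leq2^{1+n/p}\qquad(v\in\Gamma_p).
\end{equation}
In particular, $s=0$ if there are infinitely many barriers.

If $p,2p,4p,\dots$ are all barriers and $p\geq1$, then \eqref{eq:mirror} holds. Conversely, suppose $D_{2n}=D_n\overline{D_n}^{\,+}$, and let $S_{k-1}\leq 2n-1<S_k$. Since $j(D_{2n-1})\geq n-1$, we have $S_{k-1}\leq n$. As $S_k\leq2S_{k-1}$, it follows that $S_{k-1}=n$, $S_k=2n$ and $e_k=0$. So \eqref{eq:mirror} implies that $p,2p,4p,\dots$ are barriers.

{\em Until Section \ref{sec:dVK} we assume that $\beta$ is not a de Vries-Komornik number.} If there are finitely many barriers, let $\PP$ consist of the largest one. Otherwise let $\PP$ be the set of barriers $p\geq1$ such that $2p$ is not a barrier; this set is then infinite. For $p\in\PP$ the sequence $\sup_{v\in\Gamma_p}N_v(n)$ is submultiplicative, and we put
\[
\lambda_p:=\lim_{n\to\infty}\,\sup_{v\in\Gamma_p}N_v(n)^{1/n}=\inf_{n\geq 1}\,\sup_{v\in\Gamma_p}N_v(n)^{1/n}.
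\]
The next lemma is the analog of the classical fact that a tent map of slope at most $\sqrt2$ is renormalizable.

\begin{lemma}\label{lem:sqrt2}
Let $p\in\PP$. Then $\lambda_p>1$, and $\sqrt2\leq\lambda_p^p\leq2$ if $p\geq1$.
\end{lemma}

\begin{proof}
If $p=0$, the graph is strongly connected and branches, so $\lambda_0>1$. Let $p\geq1$. The upper bound follows from \eqref{eq:crude}. The cutting time after $b:=2p$ is $3p$ or $4p$. If it is $3p$, then $N_p(n+2p)\geq N_p(n+p)+N_p(n)\geq2N_p(n)$, and we are done.

If it is $4p$, put $z:=\overline{D_b}^{\,+}$, so that $F(b)=zF(2b)\cup\overline{D_b}F(-b)$. Suppose $\sigma^b(d)\leq z^\infty$. Then $y:=\sigma^{2b}(d)\leq z^\infty$, which implies $y\leq zy=\sigma^b(d)$. So $F(2b)\subset F(b)$ by \eqref{eq:follower}. By induction, any two sequences in $F(b)$ first differ at a position divisible by $b$. Hence all cutting times after $b$ are multiples of $b$, and $b$ is a barrier, contrary to $p\in\PP$.

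Therefore $\sigma^b(d)=z^ly$, where $l\geq1$ and the first $b$ digits of $y$ form a word greater than $z$. Then $b,2b,\dots,(l+1)b$ are consecutive cutting times, and $F((l+1)b)\supset F(b)$ by \eqref{eq:follower}. So
\[
N_b(n)\geq\sum_{i=1}^lN_b(n-ib)+N_b(n-lb)\qquad(n\geq lb).
\]
Since $\sum_{i=1}^l2^{-i}+2^{-l}=1$, induction gives $N_b(n)\geq2^{n/b-l}$.
\end{proof}

For a function $h$ on the states, let $\LL h(v):=\sum_{v\to v'}h(v')$, the sum being over edges. It will be essential that the constant below does not depend on $p$.

\begin{proposition}\label{prop:eigen}
There is a constant $C$ such that for each $p\in\PP$, with $\lambda=\lambda_p$, there are a number $\theta\in(1,\lambda)$ and an even function $h=h_p:\Gamma_p\to[0,C]$, positive exactly on $\Gamma_p^\circ$, such that $\LL h=\lambda h$ and
\begin{equation}\label{eq:count}
C^{-1}\lambda^nh(v)\leq N_v(n)\leq\min\{C\lambda^nh(v)+2\theta^n,\ C\lambda^n\}\qquad(v\in\Gamma_p,\ n\geq0).
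\end{equation}
The Markov chain on $\Gamma_p^\circ$ that follows an edge $v\to v'$ with probability $h(v')/(\lambda h(v))$ is positive recurrent and has period $q=\max\{p,1\}$.
\end{proposition}

\begin{proof}
Let $M:=3p$ if $p\geq1$; if $p=0$, choose $M$ with $2^{1/M}<\lambda$. Put $\theta:=2^{1/M}$, $\Theta:=(1-(\theta/\lambda)^q)^{-1}$ and $B:=\{\pm S_k:p\leq S_k<M\}$. For $p\geq1$ we have $B=\{\pm p,\pm2p\}$, and $\Theta\leq(1-2^{-1/6})^{-1}$ by Lemma \ref{lem:sqrt2}. Split a path at its first, respectively last, visit to $B$ at a positive time. Lemma \ref{lem:escape} gives
\begin{align}
N_v(n)&\leq2\theta^n+2(\alpha+1)\sum_k\theta^k\sum_{b\in B}N_b(n-k),\label{eq:first}\\
N_v(n)&\leq2\theta^n+2\sum_k\theta^{n-k}\LL^k\mathbf 1_B(v).\label{eq:last}
\end{align}
By \eqref{eq:phase}, both sums can be restricted to those $1\leq k\leq n$ with $k\equiv-|v|\pmod q$.

For $z>\lambda$ let $G_z(v):=\sum_{n\geq0}z^{-n}N_v(n)$ and $Z(z):=\sum_{b\in B}G_z(b)$. Using \eqref{eq:first} first without and then with the restriction on $k$, we get
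\[
\sum_n(\lambda/z)^n\leq\sum_nz^{-n}\sup_{v\in\Gamma_p}N_v(n)\leq2q\Theta\big(1+(\alpha+1)Z(z)\big)
\]
and $G_z(v)\leq2q\Theta+2(\alpha+1)\Theta Z(z)$. So $Z(z)\to\infty$ as $z\downarrow\lambda$, and along a sequence $G_z/Z(z)$ converges pointwise to an even function $h$ with $0\leq h\leq2(\alpha+1)\Theta$ and $\sum_Bh=1$. From $\LL G_z=z(G_z-1)$ we get $\LL h=\lambda h$, which gives the lower bound in \eqref{eq:count}. By strong connectedness, $h>0$ on $\Gamma_p^\circ$. If there is a next barrier $p'$, then $p'\geq3p$, so \eqref{eq:crude} and the lower bound in \eqref{eq:count} force $h=0$ on $\Gamma_{p'}$.

If $p\geq1$, then $\lambda^ph(p)=h(p)+h(2p)=1/2$, so $\min_Bh\geq1/7$ by Lemma \ref{lem:sqrt2}. If $p=0$, then $\PP=\{0\}$ and no uniformity is needed. Substituting $\mathbf 1_B\leq h/\min_Bh$ in \eqref{eq:last} gives $N_v(n)\leq2\theta^n+2\Theta\lambda^nh(v)/\min_Bh$. This completes the proof of \eqref{eq:count}.

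If the chain were not positive recurrent, its probability of being in $B$ at time $k$ would tend to $0$, so $\lambda^{-k}\LL^k\mathbf 1_B(p)\to0$. Then \eqref{eq:last} would give $\lambda^{-n}N_p(n)\to0$, contradicting \eqref{eq:count}.

By \eqref{eq:phase}, the period $q'$ is a multiple of $q$. Number the cyclic classes modulo $q'$ so that $n$ has class $n$ and $-n$ has class $n+c$, for a constant $c$. An edge $S_k-1\to-R_k$ in $\Gamma_p^\circ$ gives $S_{k-1}\equiv c\pmod{q'}$. This applies to $S_{k-1}=p$ and to $S_{k-1}=p+q$, so $q'=q$.
\end{proof}

Since $\LL h_p=\lambda_ph_p$, the formula
\begin{equation}\label{eq:measure}
m_p([u]):=\lambda_p^{-|u|}h_p(v(u))\leq C\lambda_p^{-|u|}\qquad(v(u)\in\Gamma_p)
\end{equation}
defines a nonatomic $\sigma$-finite measure on the union of these cylinders. On a cylinder of positive measure it is a multiple of the law of the Markov chain.

\begin{lemma}\label{lem:mixing}
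Let $p\in\PP$ and $v(w)\in\Gamma_p$, and let $K\subset[w]$ be compact with $m_p(K)>0$. There is $\eta>0$ such that, for all large $n\equiv|w|-|v(w)|\pmod q$, at least $\eta\lambda_p^n$ words $u$ of length $n$ satisfy $v(u)=-p$ and $[u]\cap K\neq\emptyset$.
\end{lemma}

\begin{proof}
By the convergence theorem for positive recurrent chains, there is $\pi>0$ such that $m_p(\{\omega\in E:v_n(\omega)=-p\})\to\pi m_p(E)$ along this residue class, for every cylinder $E\subset[w]$. Approximating $K$ by finite unions of cylinders gives the same for $E=K$. Now use \eqref{eq:measure}.
\end{proof}

The following lemma will be used both for the zero-full law and for the bound $\kappa\leq\varphi$.

\begin{lemma}\label{lem:gates}
If there are finitely many barriers, then one of the following holds.
\begin{enumerate}[(a)]
\item Some state receives an edge from $S_k-1$ for infinitely many $k$.
\item $R_k\to\infty$, $e_k=0$ for all large $k$, and there are indices $k_0<k_1<\cdots$ such that, with $g_j:=S_{k_j}$ and $r_j:=R_{k_j}$, we have for all $j\geq2$
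\[
e_{k_j}=0,\qquad g_{j-2}\leq r_j<g_{j-1},\qquad g_j\geq g_{j-1}+g_{j-2},\qquad F(g_j)\subset F(r_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $R_k\to\infty$ and there is $k_0$ such that $e_k=0$ for $k\geq k_0$ and $S_{k_0}$ exceeds every barrier. Define $k_j:=\max\{k:R_k<g_{j-1}\}$. As $g_{j-1}$ is not a barrier, $k_j>k_{j-1}$. The maximality of $k_{j-1}$ then gives $r_j\geq g_{j-2}$, so $g_j\geq g_{j-1}+r_j\geq g_{j-1}+g_{j-2}$. The sequence $\sigma^{g_j}(d)$ first differs from $\bar d$ at position $R_{k_j+1}\geq g_{j-1}>r_j$. Since $r_j$ is a positive cutting time, $\sigma^{r_j}(d)$ first differs from $\bar d$ at a position at most $r_j$. So $\sigma^{g_j}(d)<\sigma^{r_j}(d)$, and \eqref{eq:follower} gives the inclusion.
\end{proof}

\subsection{Contents and targets}

Given a gauge $f$, put $\hat f(n):=f(\beta^{-n})$, and for a set of words $\CC$ put $\|\CC\|:=\sum_{c\in\CC}\hat f(|c|)$. Say that $\CC$ {\em covers} $E\subset\Omega$ if every sequence in $E$ has a prefix in $\CC$. As $\rho_\beta$ is an ultrametric, the Hausdorff content on $\Omega$ is
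\[
\mu(E):=\inf\{\|\CC\|:\CC\text{ covers }E\}.
\]
In computing $\mu(uE)$ we may restrict to words that extend $u$. This number depends on $u$ only through $|u|$, is nonincreasing in $|u|$, and is unchanged if $E$ is reflected. For $E\subset V$,
\begin{equation}\label{eq:content-measure}
\HH^f(E)=\lim_{n\to\infty}\sum_{|u|=n}\mu(E\cap[u]).
\end{equation}

Let $E(r):=\{\omega\in V:1-\Pi_\beta(\omega)<r\}$ and $E_n:=E(\psi(n))$. For small $r$, the set $E(r)$ lies between two cylinders $[D_l]$ with $\beta^{-l}\asymp r$. It is an open final segment of the ordered set $V$. Hence it has at most one {\em boundary word} of each length, meaning a word $b$ such that $[b]$ meets both $E(r)$ and $V\setminus E(r)$.

In $\RR$ and in $\Omega$, a set of diameter $Lr$ splits into a number of sets of diameter at most $r$ that is bounded in terms of $L$. So bi-Lipschitz maps change contents and measures by bounded factors, for any gauge. Thus $a_n\asymp\mu(uE_n)$ for $|u|=n$, and from now on we take $a_n:=\mu(uE_n)$. This sequence is nonincreasing.

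\section{Proofs of Theorems \ref{thm:main}(i),(ii) and \ref{thm:size}}\label{sec:main}

Put $p_*:=\min\PP$, and call a word $w$ {\em deep} if $v(w)\in\Gamma_{p_*}$. The key step is to show that a family of words that is too cheap to cover $[w]$ must miss a set of positive measure.

\begin{proposition}\label{prop:positive}
Let $w$ be deep, let $\CC$ be a set of words with $\|\CC\|<\mu([w])$, and let $K$ be the compact set of sequences in $[w]$ with no prefix in $\CC$. Then $m_p(K)>0$ for some $p\in\PP$.
\end{proposition}

\begin{proof}
Define a measure $\nu$ on $[w]$ of total mass $\mu([w])$ by dividing the mass of each $[u]$ among the cylinders $[ua]$ in proportion to $\mu([ua])$. Since $\mu([u])\leq\sum_a\mu([ua])$, induction gives $\nu([u])\leq\mu([u])\leq\hat f(|u|)$. So $\nu$ is nonatomic, $\nu\leq\mu$ on Borel sets, and $\nu(K)\geq\mu([w])-\|\CC\|>0$.

Call $u$ {\em $\delta$-good} if $v(u)\in\Gamma_p$ and $h_p(v(u))\geq\delta$ for some $p\in\PP$. We claim that $\nu$-almost every $\omega$ has infinitely many $\delta$-good prefixes, for some $\delta=\delta(\omega)>0$.

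\medskip
{\em Case 1.} There are infinitely many barriers. If $|v_n(\omega)|$ is unbounded, it takes infinitely many values $p\in\PP$, and $h_p(\pm p)\geq1/7$ by the proof of Proposition \ref{prop:eigen}. Otherwise the path eventually stays in one finite set $\Gamma_p^\circ$, where $p\geq1$. If $p\in\PP$, then $h_p$ is bounded below on this set. If $p\notin\PP$, then $\Gamma_p^\circ$ is a single cycle, which leaves only countably many $\omega$.

\medskip
{\em Case 2.} There are finitely many barriers. Then $h=h_{p_*}$ is positive on $\Gamma_{p_*}$, so we need only consider paths with $|v_n|\to\infty$. In case (a) of Lemma \ref{lem:gates}, $h(S_k-1)$ is bounded below along a subsequence, and such a path passes through $S_k-1$ or its negative for every large $k$.

In case (b), let $\Phi_n:=\#\{j\geq0:g_j\leq|v_n|\}$. While $\Phi_n\geq2$, it can increase only when $|v_n|=g_j-1$ for some $j\geq2$. The path then moves to $\pm g_j$, raising $\Phi_n$ by one, or to $\mp r_j$, lowering it by one. Since $F(g_j)\subset F(r_j)$, the second cylinder has at least the content of the first, so under $\nu$ the second move is at least as likely. Therefore $\Phi_n$, started at any time and stopped when it falls below $2$, is a nonnegative supermartingale for the normalized measure $\nu$. Hence $\nu(\{\Phi_n\to\infty\})=0$, and the claim is proved.

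\medskip
Now suppose $m_p(K)=0$ for all $p\in\PP$. Let $u$ be a $\delta$-good extension of $w$ with $[u]\cap K\neq\emptyset$, let $p$ be the corresponding element of $\PP$, and let $\CC_u$ be the set of words in $\CC$ that extend $u$. Then $\CC_u$ covers $m_p$-almost all of $[u]$, so by \eqref{eq:measure},
\[
\delta\leq\lambda_p^{|u|}m_p([u])\leq C\sum_{c\in\CC_u}\lambda_p^{|u|-|c|}.
\]
For each $c\in\CC_u$, covering $[u]$ by cylinders of length $|c|$ and using \eqref{eq:count} gives $\mu([u])\leq C\lambda_p^{|c|-|u|}\hat f(|c|)$. Together these yield $\delta\mu([u])\leq C^2\|\CC_u\|$.

Let $K_\delta$ be the set of sequences in $K$ with infinitely many $\delta$-good prefixes. For each of them take the first such prefix of length at least $n\geq|w|$. The resulting cylinders are disjoint, so
\[
\nu(K_\delta)\leq C^2\delta^{-1}\sum_{c\in\CC,\ |c|\geq n}\hat f(|c|)\to0\qquad(n\to\infty).
\]
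By the claim, $\nu(K)=0$. This is a contradiction.
\end{proof}

Define the relatively open sets $O_N:=\{\omega\in V:\sigma^n(\omega)\in E_n\text{ for some }n\geq N\}$.

\begin{proposition}\label{prop:open}
If \eqref{eq:series} diverges for every $k$, then $\mu(O_N\cap[w])=\mu([w])$ for every $N$ and every deep word $w$.
\end{proposition}

\begin{proof}
Suppose that $\CC$ covers $O_N\cap[w]$ and $\|\CC\|<\mu([w])$. Take $K$ and $p$ from Proposition \ref{prop:positive}, and put $\lambda=\lambda_p$. Note that $K\cap O_N=\emptyset$. Choose an extension $w_1$ of $w$ with $v(w_1)\in\Gamma_p$ and $m_p(K\cap[w_1])>0$. Let $T_n$ be the set of words $u$ of length $n$ that extend $w_1$ and satisfy $v(u)=-p$ and $[u]\cap K\neq\emptyset$. By Lemma \ref{lem:mixing} and \eqref{eq:count}, there are $\eta>0$ and an infinite arithmetic progression $I\subset[N,\infty)$ such that
\[
\eta\lambda^n\leq\#T_n\leq C\lambda^n\quad\text{and}\quad E_n\subset[D_p]\qquad(n\in I).
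\]
Let $n\in I$ and $u\in T_n$. By \eqref{eq:phase}, $uE_n\subset O_N\cap[w]$. Let $\CC(u)$ be the set of $c\in\CC$ such that $[c]$ meets $uE_n$. Then $\|\CC(u)\|\geq a_n$. Each $c\in\CC(u)$ extends $u$, because $[u]$ meets $K$.

We must control the overlaps of the sets $\CC(u)$. Suppose $c\in\CC(u)\cap\CC(u')$, where $u\in T_n$, $u'\in T_{n'}$ and $n<n'$ are in $I$. Then $u'=ub$ for some word $b$. The cylinder $[b]$ meets $E_n$, since $[c]\subset[u']$ meets $uE_n$. It also meets $V\setminus E_n$, since $[u']$ meets $K$ and $K\cap O_N=\emptyset$. So $b$ is the unique boundary word of $E_n$ of length $n'-n$.

Choose $L\in\NN$ with $C\sum_{l\geq L}\lambda^{-l}\leq\eta/2$. For each $n'\in I$, remove from $T_{n'}$ all words $ub$ where $u\in T_n$ for some $n\in I$ with $n\leq n'-L$, and $b$ is a boundary word of $E_n$. What remains is a set $T'_{n'}$ of at least $\eta\lambda^{n'}/2$ words. By the previous paragraph, each $c\in\CC$ lies in $\CC(u)$ for at most $L$ of the remaining words $u$. Hence
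\[
\frac\eta2\sum_{n\in I}\lambda^na_n\leq\sum_{n\in I}\sum_{u\in T_n'}\|\CC(u)\|\leq L\|\CC\|<\infty.
\]
Since $(a_n)$ is nonincreasing, $\sum_{n\geq1}\lambda^na_n<\infty$ as well. By \eqref{eq:count}, the series \eqref{eq:series} converges for $k=p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:full}
If \eqref{eq:series} diverges for every $k$, then for every deep word $w$,
\[
\mu(\WW_\beta(\psi)\cap[w])=\mu([w])\qquad\text{and}\qquad\HH^f(\WW_\beta(\psi)\cap[w])=\HH^f([w]).
\]
\end{proposition}

\begin{proof}
The set $\bigcap_NO_N$ differs from $\WW_\beta(\psi)$ by a countable set. Let $\|\CC\|<\mu([w])$; we show that $\CC$ does not cover $[w]\cap\bigcap_NO_N$. Call $u$ {\em deficient} if it has no prefix in $\CC$ and $\|\CC_u\|<\mu([u])$, where $\CC_u$ is again the set of words in $\CC$ extending $u$. The word $w$ is deficient.

Given a deficient extension $u$ of $w$ and $N\in\NN$, write $O_N\cap[u]$ as a disjoint union of cylinders $[u']$ with $|u'|>|u|$. Suppose no $u'$ is deficient. Those $[u']$ for which $u'$ has a prefix in $\CC$ are covered by these prefixes, which lie in $\CC_u$. The others satisfy $\mu([u'])\leq\|\CC_{u'}\|$. The set of prefixes and these sets $\CC_{u'}$ are pairwise disjoint, so $\mu(O_N\cap[u])\leq\|\CC_u\|<\mu([u])$. This contradicts Proposition \ref{prop:open}.

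So $u$ has a longer deficient extension $u'$ with $[u']\subset O_N$. Applying this for $N=1,2,\dots$ produces a sequence in $[w]\cap\bigcap_NO_N$ with no prefix in $\CC$. This proves the first equality, and the second follows by \eqref{eq:content-measure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i),(ii)]
(i) This part uses only Lemma \ref{lem:graph}, so it applies to all bases. If $|v(w)|=k$ and $N\geq|w|$, then $\WW_\beta(\psi)\cap[w]$ is covered by the sets $uE_n$, where $n\geq N$ and $u$ runs over the $N_k(n-|w|)\leq N_k(n)$ extensions of $w$ of length $n$. Its content is therefore at most $\sum_{n\geq N}N_k(n)a_n$, which tends to $0$. Countably many such $[w]$ cover $\WW_\beta$.

(ii) The set $\WW_\beta\cap O$ is contained in a disjoint union of cylinders $[w]\subset O$ with $w$ deep. Apply Proposition \ref{prop:full} to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
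Suppose first that there are finitely many barriers. Let $\PP=\{p\}$, $\lambda=\lambda_p$, $m=m_p$ and $\ell:=\liminf_n\lambda^n\hat f(n)$. By \eqref{eq:count}, $N_p(n)\asymp\lambda^n$, and $\inf_n\lambda^{-n}N_k(n)>0$ for every $k$. If $\ell<\infty$, then for deep $w$,
\[
\HH^f([w])\leq\liminf_{n\to\infty}N_{v(w)}(n-|w|)\hat f(n)\leq C\ell\,m([w]).
\]
By outer regularity of $m$, and by \eqref{eq:measure} for the lower bound,
\begin{equation}\label{eq:comparable}
C^{-1}\ell\,m(E)\leq\HH^f(E)\leq C\ell\,m(E)\qquad\text{for Borel sets } E\subset[w].
\end{equation}
If $\ell=\infty$, then \eqref{eq:measure} shows that every set of finite $\HH^f$-measure is $m$-null. By recurrence, $m$-almost every point of $[w]$ lies in $\WW_\beta$, and countably many such cylinders cover $\WW_\beta$. It follows that $\beta^s=\lambda>1$, and that the assertions of (i) hold.

Suppose next that there are infinitely many barriers, so $s=0$. Each $N_k(n)$ grows exponentially by \eqref{eq:count}, and by \eqref{eq:crude} the growth rate can be made arbitrarily small. As $(a_n)$ is bounded, this proves the first assertion of (ii). If $\log f(r)/\log r\not\to0$, there is $\varepsilon>0$ with $\hat f(n)\leq2^{-\varepsilon n}$ infinitely often. Then \eqref{eq:crude}, for a barrier $p>1/\varepsilon$, gives $\HH^f(\WW_\beta)=0$.

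Otherwise $\lambda_p^n\hat f(n)\to\infty$ for each $p\in\PP$. By \eqref{eq:measure}, $\HH^f([D_p])=\infty$, and there is $\delta_p>0$ with $\mu(u[D_p])\geq \delta_p\lambda_p^{-|u|}$ for all words $u$. Since $\lambda_p\to1$ as $p\to\infty$, a rate $\psi$ that decreases slowly enough has $a_n^{1/n}\to1$. Proposition \ref{prop:full} now gives $\HH^f(\WW_\beta)\geq\HH^f([D_{p_*}])=\infty$.
\end{proof}

\section{Proofs of Corollary \ref{cor:classical} and Theorem \ref{thm:dimension}}\label{sec:dimension}

In this section $s>0$. Thus $\PP=\{p\}$, and we write $h$, $m$ and $\lambda=\beta^s$ without subscripts. By \eqref{eq:comparable}, $\Lambda(r)\asymp m(E(r))$ for small $r$.

\begin{proof}[Proof of Corollary \ref{cor:classical}]
By the formula for $j(D_n)$ in the proof of Lemma \ref{lem:graph}, we have $\limsup_n\sigma^n(\bar d)<d$ if and only if $(R_k)$ is bounded. In that case a fixed finite set of states can be reached from any state in a bounded number of steps, so $\inf h>0$. Let $n$ be large, and take $l$ with $[D_l]\subset E_n$ and $\beta^{-l}\asymp\psi(n)$. If extensions $c$ of $D_l$ cover $[D_l]$, then the monotonicity of $f(r)/r^s$ and \eqref{eq:measure} give
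\[
\sum_c\hat f(n+|c|)\geq\hat f(n+l)\sum_c\lambda^{l-|c|}\geq C^{-1}h(l)\hat f(n+l).
\]
Since $f$ is doubling, this and the trivial upper bound give $a_n\asymp f(\beta^{-n}\psi(n))$. Now apply Theorems \ref{thm:main} and \ref{thm:size}.

If $(R_k)$ is unbounded, use $[D_{S_{k-1}}]=[D_{S_k-1}]$ to get $\lambda^{S_{k-1}}m([D_{S_{k-1}}])\leq C\lambda^{1-R_k}$. So there are $\varepsilon_j\downarrow0$ with $\Lambda(\varepsilon_j)\leq2^{-j}\varepsilon_j^s$. Let $\psi$ take the value $\varepsilon_j$ on $\lceil\varepsilon_j^{-s}\rceil$ consecutive integers, for each $j$ in turn. Then $\sum_n\psi(n)^s=\infty$. For $f(r)=r^s$, however, $\beta^{sn}a_n=O(\Lambda(\psi(n)))$, which is summable.
\end{proof}

\begin{lemma}\label{lem:power}
If $f(r)=r^t$ with $0<t<s$, then $\mu(E(r))=m(E(r))^{t/s+o(1)}$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $r$ be so small that $E:=E(r)$ is a proper subset of $[D_p]$. For any cover of $E$ by extensions $c$ of $D_p$, we have $\sum\beta^{-t|c|}\geq(\sum\lambda^{-|c|})^{t/s}\geq(m(E)/C)^{t/s}$.

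For the upper bound fix $M>p$, put $\delta:=\min\{h(v):p\leq|v|<M\}$, and let $L$ be the largest integer with $m(E)<\delta\lambda^{-L}$. A word of length $L$ whose cylinder meets $E$ is either a boundary word, or extends a shortest word $u$ with $[u]\subset E$. Deleting the last digit of $u$ gives a boundary word, so there are at most $(\alpha+1)L$ such $u$. No extension $u'$ of $u$ with $|u'|\leq L$ has $|v(u')|<M$, since that would give $m(E)\geq m([u'])\geq\delta\lambda^{-L}$. By Lemma \ref{lem:escape},
\[
\mu(E)\leq\big(1+(\alpha+1)L\,2^{1+L/M}\big)\beta^{-tL}.
\]
For fixed $M$ we have $\beta^{-tL}\asymp m(E)^{t/s}$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
(i) For $f(r)=r^t$ with $0<t<s$, Lemma \ref{lem:power} gives
\[
\beta^{sn}a_n=\beta^{(s-t)n}\Lambda(\psi(n))^{t/s+o(1)}.
\]
These terms are unbounded if $t<s/(1+\tau_\psi)$, and decay exponentially if $t>s/(1+\tau_\psi)$. As $\HH^t(\WW_\beta)=\infty$, Theorems \ref{thm:main} and \ref{thm:size} give the formula.

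(ii) For $n\geq p$ put $\xi(n):=-\log_\lambda m([D_n])=n-\log_\lambda h(n)$, which is nondecreasing in $n$. Define
\[
\kappa:=\liminf_{n\to\infty}\frac{\xi(n)}n=\liminf_{r\to0}\frac{\log\Lambda(r)}{s\log r}.
\]
Since $h$ is bounded, $\kappa\geq1$. In case (a) of Lemma \ref{lem:gates}, $h(n)$ does not tend to $0$, so $\kappa=1$. In case (b), the edge $g_j-1\to-r_j$ gives $m([D_{g_j-1}])\geq\lambda^{r_j-g_j}m([D_{r_j}])$. Hence
\[
\xi(g_j-1)\leq g_j-r_j+\xi(r_j)\leq g_j-g_{j-2}+\xi(g_{j-1}-1)\qquad(j\geq2).
\]
Summing, we get $\xi(g_j-1)\leq g_j+g_{j-1}+O(1)$. The $g_j$ grow at least as fast as the Fibonacci numbers, so $\liminf_j g_{j-1}/g_j\leq1/\varphi$. Thus $\kappa\leq1+1/\varphi=\varphi$.

For $\psi(n)=\beta^{-\tau'n}$ with $\tau'>0$ we have $\tau_\psi=\kappa\tau'$, because $\Lambda$ is monotone. Put $t:=s/(1+\kappa\tau)$. By (i), the set $\{\tau(\omega)\geq\tau\}$ has dimension at most $t$, and the set $\{\tau(\omega)>\tau\}$ is $\HH^t$-null. It remains to show that the first set is not $\HH^t$-null. For $\tau=0$ this follows from Theorem \ref{thm:size}(i). For $\tau>0$, the series for the gauge $r^t$ and the rate $\beta^{-\tau'n}$ diverges whenever $0<\tau'<\tau$. So it also diverges for the rate $\beta^{-\tau_nn}$, if $\tau_n$ increases to $\tau$ slowly enough, and Theorem \ref{thm:main}(ii) applies.

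(iii) If $\kappa>1$, we are in case (b) of Lemma \ref{lem:gates}. So for each $M$ there is a prefix of $d$ beyond which $R_k\geq M$ and $D_{S_k}=D_{S_{k-1}}\overline{D_{R_k}}^{\,+}$. Given this prefix, $D_n$ is determined by the cutting times up to $n$, which leaves at most $(M+1)^{1+n/M}$ possibilities. Fix $b>1$. If two bases $b\leq\beta<\beta'$ have the same $D_n$, then subtracting the two expansions of $1$ gives $1/\beta-1/\beta'\leq\alpha b^{-n}/(b-1)$. Hence the bases $\beta\geq b$ with $\kappa>1$ form a set of dimension at most $\log(M+1)/(M\log b)$. Let $M\to\infty$, and then $b\downarrow1$.

For the example we imitate the Fibonacci unimodal map \cite{LM}. Put
\[
P_1:=\alpha,\qquad P_2:=\alpha\alpha,\qquad P_k:=P_{k-1}\overline{P_{k-2}}^{\,+}\quad(k\geq3),
\]
and let $d:=\lim P_k$. We claim that every nonempty suffix $z$ of $P_k$ satisfies $\overline{D_{|z|}}<z\leq D_{|z|}$. This is clear if $k\leq2$ or $z=P_k$, and we use induction on $k$. If $z=\bar y^{\,+}$ for a suffix $y$ of $P_{k-2}$, the claim follows by reflecting the inequalities for $y$. Otherwise $z=y\overline{P_{k-2}}^{\,+}$ for a nonempty proper suffix $y$ of $P_{k-1}$. The only case not settled by the inequalities for $y$ is the upper bound when $y=D_i$, $i=|y|$. Let $l\leq k-1$ be least with $|P_l|>i$. Then $d_{i+1}\cdots d_{|P_l|}$ is a suffix of $P_l$ of length at most $|P_{k-2}|$, and it exceeds the prefix of $\bar d$ of the same length. So $d_{i+1}\cdots d_{i+|P_{k-2}|}\geq\overline{P_{k-2}}^{\,+}$, as required.

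Thus $d$ satisfies \eqref{eq:standing}. It has infinitely many nonzero digits and is not $\alpha^\infty$, so by Parry's characterization \cite{Parry} it equals $d(\beta)$ for some $\beta\in(1,\alpha+1)$. The cutting times are $S_k=|P_k|$, with $R_k=S_{k-2}$ and $e_k=0$ for $k\geq3$. No barrier exceeds $1$, so $s>0$. For large $k$, splitting $[P_k]$ into $[P_{k+1}]$ and $[P_k\overline{P_{k-1}}]$ and iterating gives
\[
m([P_k])=\sum_{l\geq k}\lambda^{-S_l}m([P_{l-1}])\leq\frac{\lambda}{\lambda-1}\,\lambda^{-S_k}m([P_{k-1}]).
\]
So $\xi(n)\geq S_1+\dots+S_k-O(k)=S_{k+2}-O(k)$ for $S_k\leq n<S_{k+1}$, and $\kappa\geq\lim S_{k+2}/S_{k+1}=\varphi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}(iii) and \ref{thm:dVK}}\label{sec:dVK}

Now let $\beta$ be a de Vries-Komornik number, so that $p_i:=2^ip$ is a barrier for each $i\geq0$. The cylinders $[w]$ with $|v(w)|=p$ cover $\WW_\beta$. In $p_i$ steps a path goes from $\pm p_i$ either to $\mp p_i$ or to $\pm p_{i+1}$. So the sequences in such a cylinder with unbounded states correspond bijectively to sequences $(j_i)_{i\geq0}$ of positive integers: the path takes the first option $j_i-1$ times, and then the second. It reaches a state of absolute value $p_i$ at time
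\[
t_i:=|w|+\sum_{l<i}j_lp_l\geq p_i,
\]
and the prefix of length $t_i$ determines, and is determined by, $j_0,\dots,j_{i-1}$. If $j_l=1$ for all large $l$, the sequence ends in $d$ or $\bar d$, and so does not lie in $\WW_\beta$.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Suppose $\HH^f(\WW_\beta(\psi))>0$. For some $w$ and some $j$, the set $X:=\{\omega\in\WW_\beta(\psi)\cap[w]:j_0=j\}$ has positive measure. For $l\geq2$ let $X_l:=\{\omega\in X:j_l\geq2\}$, and on $X_l$ make the substitution
\[
(j_0,j_1,j_l)\mapsto(j_0+2^l-2,\ j_1+1,\ j_l-1).
\]
It preserves $t_{l+1}$ and the sign of the state at that time, so it alters only the first $t_{l+1}$ digits. It therefore maps $X_l$ injectively into $\WW_\beta(\psi)$, and is an isometry on each of the countably many sets where $j_0,\dots,j_l$ are fixed. The images for different $l$ are disjoint. Each point of $X$ lies in infinitely many $X_l$, so $\HH^f(\WW_\beta(\psi))\geq\sum_l\HH^f(X_l)=\infty$, and hence $\HH^f(\WW_\beta(\psi))=\HH^f(\WW_\beta)$.
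\end{proof}

From here on, $f$ and $\psi$ are as in Theorem \ref{thm:dVK}. For $0<\eta<1/8$, let $c_-<c_+$ be the roots of $Q(c):=2\eta c^2-c+1$. Then $1<c_-<2<c_+$ and $1/c_-+1/c_+=1$. The root $c_-$ increases with $\eta$, and equals $\varphi$ when $\eta=\gamma_0$. Since $\eta c_-^2=(c_--1)/2$,
\begin{equation}\label{eq:threshold}
\eta c_-^2-\frac1{2c_-}\quad\text{has the same sign as}\quad\eta-\gamma_0.
\end{equation}
The second term arises from the sum
\begin{equation}\label{eq:capped}
\sum_{l<i}\big(\min\{c_+l,i\}-l\big)=\frac{i^2}{2c_-}+O(i).
\end{equation}
Given numbers $y_l\geq0$, put $Y_i:=\sum_{l<i}y_l$, $z_i:=\sqrt{Y_i/\eta}$ and $c_i:=z_i/i$. A direct calculation shows that
\begin{equation}\label{eq:recursion}
\eta(i+1)^2(c_{i+1}^2-c_i^2)=-iQ(c_i)-\eta c_i^2+(y_i+i-z_i).
\end{equation}

\begin{lemma}\label{lem:mass}
Let $\gamma<\eta$, and suppose the $y_i$ are integers with $y_i+i\leq z_i$ for all large $i$. Let $\nu$ be the measure on $[D_p]$ under which the $j_i$ are independent and uniform on $\{1,\dots,2^{y_i}\}$. Then $\nu([u])\leq\hat f(|u|)$ for all sufficiently long words $u$.
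\end{lemma}

\begin{proof}
Let $\nu([u])>0$ and $t_i\leq|u|<t_{i+1}$. Then $\nu([u])\leq2^{-Y_i}=2^{-\eta z_i^2}$, while
\[
\log_2|u|\leq\max_{l\leq i}(y_l+l)+O(\log i)\leq(1+o(1))z_i
\]
as $|u|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dVK}]
(i) Suppose first that $\gamma>\gamma_0$. Choose $\eta$ with $\gamma_0<\eta<\min\{\gamma,1/8\}$, and write $\gamma=(1+\varepsilon)\eta+\varepsilon$. In a cylinder $[w]$ as above, put $y_l:=\log_2j_l$ and $x_i:=\log_2t_i\geq i$. If $z_i\leq x_i$, then
\[
\hat f(t_i)=2^{-\gamma x_i^2}\leq(j_0\cdots j_{i-1})^{-1-\varepsilon}\,2^{-\varepsilon i^2}.
\]
The sum of the right side over all $j_0,\dots,j_{i-1}$ is $\zeta(1+\varepsilon)^i2^{-\varepsilon i^2}$, which is summable in $i$. So outside an $\HH^f$-null set, $x_i<z_i$ for all large $i$. We show that no such sequence lies in $\WW_\beta(\psi)$.

For large $i$ we have $y_i+i\leq x_{i+1}<z_{i+1}$. Hence $\eta(z_{i+1}^2-z_i^2)\leq z_{i+1}$, so $z_{i+1}-z_i\leq1/\eta$ and $(c_i)$ is bounded. The right side of \eqref{eq:recursion} is therefore at most $-iQ(c_i)+O(1)$. Thus $c_i^2$ never increases by more than $O(1/i)$, and it decreases by at least a constant times $1/i$ while $c_i$ stays a fixed distance from $[c_-,c_+]$. As $\sum1/i=\infty$, all limit points of $(c_i)$ lie in $[c_-,c_+]$.

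If $\sigma^n(\omega)\in E_n$, then $|v_{n+l}(\omega)|\geq l$ for some $l=\tau n+O(1)$. Taking $i$ with $p_i\leq l<p_{i+1}$ gives $t_i\leq n+l=O(p_i)$. So if $\omega\in\WW_\beta(\psi)$, then $x_i\leq i+O(1)$ for infinitely many $i$. For these $i$, the inequalities $y_l\leq\min\{x_{l+1},x_i\}-l$ and \eqref{eq:capped} give $Y_i\leq(1/(2c_-)+o(1))i^2$. But $Y_i\geq(\eta c_-^2-o(1))i^2$, which contradicts \eqref{eq:threshold}.

Suppose next that $\gamma<\eta<\gamma_0$. By \eqref{eq:threshold} there is $c_*\in(c_-,c_+)$ with $\eta c_*^2<1/(2c_-)$. We construct integers $y_l$ in stages. Each stage starts at a large index $i$ with $c_*\leq c_i\leq1/\eta$. For the first stage, take $y_0=\lceil\eta c_*^2i^2\rceil$ and $y_1=\dots=y_{i-1}=0$. The bound $c_l\leq1/\eta$ will persist, because $y_l\leq z_l$ implies $z_{l+1}-z_l\leq1/\eta$.

Given $y_0,\dots,y_{i-1}$, define provisionally $y_l:=\lfloor z_l\rfloor-l$ for $l\geq i$. The right side of \eqref{eq:recursion} at index $l$ is then $-lQ(c_l)+O(1)$. So $c_l\geq c_*$ for all $l\geq i$, whence $y_l\geq0$, and $c_l\to c_+$. Take $I$ very large and $I':=I+\lfloor\sqrt I\rfloor$. Replace $y_l$ by $\min\{y_l,I-l\}$ for $i\leq l<I$, and by $0$ for $I\leq l<I'$. The inequality $y_l+l\leq z_l$ survives for $i\leq l<I$, since nothing changes until $z_l$ exceeds $I$. By \eqref{eq:capped},
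\[
Y_{I'}=Y_I=\Big(\frac1{2c_-}+o(1)\Big)I^2.
\]
So for large $I$ we have $c_l\geq c_*>1$ for $I\leq l\leq I'$, and the next stage can start at $I'$.

Lemma \ref{lem:mass} applies to the resulting sequence. For $\nu$-almost every $\omega$ and at every stage, the number $n:=t_I-p_I$ is $O(I2^I)$, and $\sigma^n(\omega)$ agrees with $d$ or $\bar d$ in at least $p_{I'}$ digits. Moreover $p_{I'}/(I2^I)\to\infty$, and $n\to\infty$ unless $\omega$ ends in $d$ or $\bar d$. As $\nu$ is nonatomic, for $\nu$-almost every $\omega$ either $\omega$ or $\bar\omega$ lies in $\WW_\beta(\psi)$. Reflection is an isometry, so $\HH^f(\WW_\beta(\psi))>0$. This measure is then infinite by the proof of Theorem \ref{thm:main}(iii).

(ii) Choose $\eta\in(\gamma,1/8)$ and $c\in(c_-,2)$, and let $y_l:=\lceil(c-1)l\rceil$. Then $Y_i=(c-1)i^2/2+O(i)$ and $(c-1)/2>\eta c^2$, so Lemma \ref{lem:mass} applies. In particular, $\HH^f(\WW_\beta)>0$.

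For large $n$, take $i=\log_2n+O(1)$ with $[D_{p_i}]\subset E_n$. Let $u$ be the prefix given by $j_l=2^{y_l}$ for $l<i$. Then $[u]=uF(\pm p_i)$ and $|u|\geq2^{c(i-1)}\geq n+p_i$, so
\[
a_n\geq\mu([u])\geq\nu([u])=2^{-((c-1)/2+o(1))(\log_2n)^2}.
\]
To estimate $N_k(n)$, go from the state $k$ to a barrier $p_{l_0}\geq k$. Then choose $j_l\leq n/(2p_l\log_2n)$ freely for each $l\geq l_0$ for which this bound is at least $1$. For large $n$ all of this takes at most $n$ steps, so
\[
N_k(n)\geq2^{(1/2-o(1))(\log_2n)^2}.
\]
Since $c<2$, we conclude that $N_k(n)a_n\to\infty$.
\end{proof}

\end{document}
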